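\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
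\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\St}{\mathcal{S}^{\tau}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\PU}{\mathbb{P}\mathrm{U}}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator*{\colim}{colim}

\title[A Classifying Space for Split States]{A Classifying Space for Phases of Split States on a Fixed Spin Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beaudry, Hermele, Pflaum, Qi, Spiegel and Stephen proved that translation invariant injective matrix product states (MPS) form a $K(\Z,2)\times K(\Z,3)$ when the physical and bond dimensions are both allowed to grow. We extend this to all pure split states on a chain of any fixed physical dimension $d\geq 2$. Give these states the coarsest topology in which expectation values and the Schmidt spectrum are continuous. We prove that the resulting space is a $K(\Z,3)$, and that its translation invariant part has the weak homotopy type $K(\Z,2)\times K(\Z,3)$. The latter also holds for normal MPS of physical dimension $d$. Thus the classification of parametrized families needs neither ancillas nor blocking, even for qubits. The main step is an explicit contraction of a space of Hilbert--Schmidt tensors that uses no new physical level.
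\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and main result}

Kitaev \cite{Kit} predicted that bosonic invertible states in one spatial dimension form an Eilenberg--Mac Lane space $K(\Z,3)$. Beaudry, Hermele, Pflaum, Qi, Spiegel and Stephen \cite{BHP} confirmed a version of this for matrix product states (MPS). Their space $\cB$ of translation invariant injective MPS is weakly equivalent to $K(\Z,2)\times K(\Z,3)$. The first factor records the Chern number per unit cell and the second records the higher Berry class.

That theorem has three restrictions. First, the states have finite bond dimension $\chi$, which excludes typical gapped ground states. Second, the physical dimension $d$ must grow along homotopies. Indeed, injectivity forces $\chi^2\leq d$, so the only states of a qubit chain in $\cB$ are product states. Third, the states are translation invariant. The authors of \cite{BHP} expect the factor $K(\Z,2)$ to disappear without this assumption, and leave that open.

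We remove all three restrictions. A pure state $\omega$ of the chain is \emph{split} if it is given by a vector in the tensor product of two Hilbert spaces, one for each half of the chain. Unique gapped ground states of finite range interactions are split \cite{Mat13}. A split state has a Schmidt spectrum $p(\omega)\in\ell^1$. Let $\cS(d)$ be the set of all pure split states with on-site space $\C^d$, with the coarsest topology that refines the weak* topology and makes $p$ continuous. Let $\St(d)$ be the subspace of translation invariant states.

We also consider the space $\cN(d)$ of \emph{normal} MPS of physical dimension $d$, that is, those which become injective after blocking. Its topology, described in Section~\ref{sec:mps}, is such that the bond dimension and the correlation length are bounded on compact sets.

\begin{theorem}\label{thm:main}
Let $d\geq 2$.
\begin{enumerate}[{\rm(1)}]
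\item The space $\cS(d)$ has the weak homotopy type $K(\Z,3)$.
\item The space $\St(d)$ has the weak homotopy type $K(\Z,2)\times K(\Z,3)$. The inclusion $\St(d)\subset\cS(d)$ corresponds to the projection onto the second factor.
\item The natural maps
\[
\cN(d)\longrightarrow\St(d),\qquad \St(d)\longrightarrow\St(d+1),\qquad \cB\longrightarrow\colim_d\St(d)
\]
are weak homotopy equivalences.
\end{enumerate}
\end{theorem}

For a CW complex $X$ and every $d\geq2$, it follows that
\[
[X,\cS(d)]\cong H^3(X;\Z),\qquad [X,\cN(d)]\cong[X,\St(d)]\cong H^2(X;\Z)\times H^3(X;\Z).
\]
So every pair of invariants is realized by normal MPS on a qubit chain. Two compact families of normal MPS with the same invariants can be connected on the chain where they are given, with unbroken translation symmetry and bounded correlation length. Part (1) establishes the expectation of \cite{BHP} mentioned above, in the setting of split states.

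At fixed physical dimension, path connectedness of spaces of MPS is known from Szehr--Wolf \cite{SW} and Bachmann--Ogata \cite{BO}. Ogata \cite{Oga} classified individual split states with finite on-site symmetry, up to suitable automorphisms. Geiko \cite{Gei} attached Dixmier--Douady classes to families of renormalization fixed points of translation invariant split states. Those works do not determine the homotopy type of a space of split states. In the weak* topology alone, the space of all pure states is weakly contractible, by Spiegel--Pflaum \cite{SP}.

The closest result to part (1) is due to Kubota \cite{Kub}. He constructs Kitaev's spectrum from smooth families of invertible gapped Hamiltonians, with no uniform bound on the local degrees of freedom, and his one-dimensional space has the homotopy groups of $K(\Z,3)$. Another model of the spectrum is proposed in \cite{JST}. Part (1) concerns a different object, namely a metrizable space of states of one fixed chain. In another direction, Goller, Singh, Spiegel and Venuti \cite{GSSV} construct invariants for the symmetric subspaces of $\cB$.

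We do not treat on-site symmetries. Also, our homotopies are homotopies of states. We do not show that a path in $\cS(d)$ consists of gapped ground states, so Theorem~\ref{thm:main} does not compute the homotopy type of a space of Hamiltonians.

\subsection{Sketch of the paper}

As in \cite{BHP}, the plan is to cover the states by a contractible space of tensors and to identify the fiber. Section~\ref{sec:space} constructs the tensors. A translation invariant split state is described by Hilbert--Schmidt operators $B^1,\dots,B^d$ such that
\[
\sum_i B^iB^{i*}=\sum_i B^{i*}B^i .
\]
Together with an irreducibility condition, this defines a space $\cZ(d)$ and a map $q\colon\cZ(d)\to\St(d)$. Section~\ref{sec:contract} contains the main step.

\begin{thm*}[\ref{thm:contract}]
For $d\geq2$, the space $\cZ(d)$ is weakly contractible.
\end{thm*}

The contraction in \cite{BHP} moves a tensor onto unused physical levels, and we have none. Instead we write $B^j=X^j+iY^j$, which turns the equation above into $\sum_j[X^j,Y^j]=0$. For fixed $Y$ this is linear in $X$. We can therefore couple a given tensor to a reference tensor by solving a linear equation, which has enough solutions once $d\geq2$.

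Section~\ref{sec:serre} shows that the half-chain representations of a continuous family can locally be chosen continuously. This gives three Serre fibrations. Section~\ref{sec:quasi} uses one of them to analyze $q$.

\begin{thm*}[\ref{thm:quasi}]
The map $q$ is a quasifibration over every subspace of $\St(d)$.
\end{thm*}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:type}, and Section~\ref{sec:examples} describes the generators on a qubit chain.

\section{The Space of Split States}\label{sec:space}

Fix $d\geq2$ and a separable infinite-dimensional Hilbert space $\cH$. Bounded operators carry the strong topology, and representations carry the topology of pointwise strong convergence. Hilbert--Schmidt operators and density operators carry their respective norm topologies. We use the following standard facts.

\begin{enumerate}[(H1)]
\item The unit sphere of $\cH$ and the group $\U(\cH)$ are contractible \cite{DD}. Hence $\PU(\cH)$ is a $K(\Z,2)$. The space of isometries of $\cH$ is also contractible. To see this, take $\cH=L^2[0,1]$, let $W_t$ be the isometry rescaling onto $[0,1-t/2]$, and let $W'$ be an isometry onto $(W_1\cH)^\perp$. An isometry $W$ can be moved to $W_1W$ and then rotated to $W'$.
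\item Let $\cH_x$ be Hilbert spaces of dimension $\aleph_0$, indexed by a finite-dimensional metrizable space. Suppose we are given countably many sections that are total in each $\cH_x$ and have continuous inner products. Then there are unitaries $\cH_x\cong\cH$ making these sections continuous \cite[Th\'eor\`eme 5]{DD}. Over a disc, a choice of such unitaries on the boundary extends to the interior, by (H1).
\item The map $\rho\mapsto\rho^{1/2}$ is continuous from density operators to Hilbert--Schmidt operators. Left multiplication by a bounded, strongly continuous family acts continuously on Hilbert--Schmidt operators. A weakly continuous family of unit vectors is norm continuous.
\end{enumerate}

For $\Lambda\subset\Z$ let $\fA_\Lambda$ be the $C^*$-algebra $\bigotimes_\Lambda M_d(\C)$. Put $\fA=\fA_\Z$, $\fA_L=\fA_{(-\infty,0]}$ and $\fA_R=\fA_{[1,\infty)}$. Let $\Irr_L$ and $\Irr_R$ be the spaces of irreducible representations of $\fA_L$ and $\fA_R$ on $\cH$.

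\begin{definition}
A \emph{realization} of a state $\omega$ of $\fA$ is a triple $(\pi^L,\pi^R,\Omega)$, with $\pi^L\in\Irr_L$, $\pi^R\in\Irr_R$ and $\Omega\in\cH\otimes\cH$ a unit vector, such that
\[
\omega(ca)=\ip{\Omega}{\pi^L(c)\otimes\pi^R(a)\,\Omega}\qquad(c\in\fA_L,\ a\in\fA_R).
\]
The set of states admitting a realization is $\cS(d)$. If $\Omega=\sum_k\sqrt{p_k}\,e_k\otimes f_k$ is a Schmidt decomposition with $p_1\geq p_2\geq\cdots$, put $p(\omega)=(p_k)$. The \emph{entanglement topology} on $\cS(d)$ is generated by the weak* topology and the map $p\colon\cS(d)\to\ell^1$. It is metrizable.
\end{definition}

A realization is unique up to a unitary of the form $u\otimes v$, so $p$ is well defined. A pure state lies in $\cS(d)$ if and only if its restriction to $\fA_R$ has the form $\tr(\rho\,\pi(\cdot))$ with $\pi\in\Irr_R$; see \cite{Mat01}. In that case $p(\omega)$ is the list of eigenvalues of $\rho$.

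\subsection{Limits of Split States}

The next lemma says that entanglement lost in a weak* limit splits off as a tensor factor.

\begin{lemma}\label{lem:limit}
Let $\omega_n,\omega\in\cS(d)$, with $\omega_n\to\omega$ weak* and $p(\omega_n)\to p'$ in $\ell^1$. Fix realizations, and Schmidt decompositions $\Omega_n=\sum_k\sqrt{p^n_k}\,e^n_k\otimes f^n_k$. After passing to a subsequence, there are Hilbert spaces $M_L,M_R$, a unit vector $\eta\in M_L\otimes M_R$, and a Schmidt decomposition
\[
\Omega\otimes\eta=\sum_k\sqrt{p'_k}\,e_k\otimes f_k,\qquad e_k\in\cH\otimes M_L,\quad f_k\in\cH\otimes M_R,
\]
such that, whenever $p_j',p_k'>0$, $c\in\fA_L$ and $a\in\fA_R$,
\[
\ip{e^n_j}{\pi^L_n(c)e^n_k}\to\ip{e_j}{\pi^L(c)e_k},\qquad
\ip{f^n_j}{\pi^R_n(a)f^n_k}\to\ip{f_j}{\pi^R(a)f_k}.
\]
Moreover, $p'=p(\omega)$ if and only if $\eta$ is a product vector, and then one may take $M_L=M_R=\C$.
\end{lemma}

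\begin{proof}
By separability we may assume that all these matrix coefficients converge. The GNS construction applied to the limits gives a representation of $\fA_L$ generated by orthonormal vectors $e_k$, and one of $\fA_R$ generated by orthonormal vectors $f_k$. Since $p(\omega_n)\to p'$ in $\ell^1$, the vector $\Omega'=\sum_k\sqrt{p'_k}\,e_k\otimes f_k$ represents $\omega$.

The vector state of $f_k$ is dominated by a multiple of $\omega|_{\fA_R}$. Hence the right representation is a multiple of $\pi^R$, acting on some $\cH\otimes M_R$. The same holds on the left. The reduced density operator of $\Omega'$ on $\cH\otimes\cH$ represents $\omega$ in an irreducible representation, so it is $\kb\Omega\Omega$. Thus $\Omega'=\Omega\otimes\eta$. Finally, $p'_1=p_1(\omega)\,p_1(\eta)$, and $p_1(\eta)=1$ exactly when $\eta$ is a product vector.
\end{proof}

The following proposition is not needed for Theorem~\ref{thm:main}, but it explains the choice of topology. Its hypotheses are the area law and clustering, the standard consequences of a uniform spectral gap in one dimension \cite{Has,Mat13,HK,NS}.

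\begin{proposition}
Fix $C>0$ and a sequence $\varepsilon_\ell\to0$. Consider the states $\omega\in\cS(d)$ such that $-\sum_kp_k\log p_k\leq C$ and
\[
|\omega(ca)-\omega(c)\omega(a)|\leq\varepsilon_\ell\|c\|\|a\|\qquad(c\in\fA_{(-\infty,-\ell]},\ a\in\fA_{[\ell+1,\infty)}).
\]
On this set the entanglement topology and the weak* topology coincide.
\end{proposition}

\begin{proof}
Let $\omega_n\to\omega$ weak* in this set. Since $p_k\leq1/k$, we have $\sum_{k>N}p_k\leq C/\log N$. So every subsequence has a further subsequence to which Lemma~\ref{lem:limit} applies. It suffices to show that $\eta$ is a product vector.

Let $x_L,x_R$ be contractions on $M_L,M_R$, and fix $\ell$ and $N$. Let $F$ be the finite-dimensional $\fA_{[1,\ell]}$-module generated by the $f_k$ with $k\leq N$ and $p_k'>0$. Convergence of the matrix coefficients gives asymptotically isometric module maps $J_n\colon F\to\cH$ with $J_nf_k-f^n_k\to0$. By polar decomposition we may take them to be isometries.

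Compress $1\otimes x_R$ to $F$ and conjugate by $J_n$. The result is a contraction $a_n$ commuting with $\pi^R_n(\fA_{[1,\ell]})$, so $a_n\in\pi_n^R(\fA_{[\ell+1,\infty)})''$. Define $c_n$ in the same way on the left. By Kaplansky's density theorem, the covariance of $c_n$ and $a_n$ in $\Omega_n$ has modulus at most $\varepsilon_\ell$. Letting $n\to\infty$ and then $N\to\infty$ gives the same bound for $x_L$ and $x_R$ in $\eta$. As $\ell$ is arbitrary, $\eta$ is a product vector.
\end{proof}

\subsection{Balanced Tensors}

\begin{definition}
A \emph{balanced tensor} is a tuple $B=(B^1,\dots,B^d)$ of Hilbert--Schmidt operators on $\cH$ such that
\[
\sum_iB^iB^{i*}=\sum_iB^{i*}B^i=:\rho,\qquad\tr\rho=1 .
\]
Its \emph{support} $\cK$ is the closure of the range of $\rho$. The $B^i$ preserve $\cK$ and vanish on $\cK^\perp$. We call $B$ \emph{primitive} if a unitary $U$ on $\cK$ satisfying $UB^iU^*=\zeta B^i$ for some $\zeta\in\U(1)$ and all $i$ is necessarily scalar. Let $\cZ(d)$ be the space of primitive balanced tensors, and $\cZ(d,D)$ the subspace where $\dim\cK\leq D$.
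\end{definition}

For a balanced tensor, the formula $K^{i*}\rho^{1/2}=B^{i*}$ defines operators $K^i$ on $\cK$, which we extend by zero. On $\cK$ they satisfy
\[
B^i=\rho^{1/2}K^i,\qquad\sum_iK^iK^{i*}=1,\qquad\sum_iK^{i*}\rho K^i=\rho .
\]
So $K$ is a right-normalized MPS tensor of possibly infinite bond dimension, and $B$ is the tensor $\Lambda\Gamma\Lambda$ of Vidal's canonical form \cite{Vid}. Put
\[
\Phi(\sigma)=\sum_iK^{i*}\sigma K^i,\qquad\bbE(y)=\sum_iK^iyK^{i*}.
\]
For a word $w=i_1\cdots i_n$ write $K^w=K^{i_1}\cdots K^{i_n}$.

We recall the relation with the Cuntz algebra \cite{BJKW,Mat01}. A \emph{Cuntz family} consists of isometries $S_1,\dots,S_d$ with $\sum_iS_iS_i^*=1$. It defines a representation of $\fA_R$ by $\pi_S(\kb uw)=S_uS_w^*$, for words $u,w$ of equal length. The isometry $k\mapsto\sum_i|i\rangle\otimes K^{i*}k$ from $\cK$ to $\C^d\otimes\cK$ gives an inductive limit
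\[
\widehat\cK=\varinjlim\,(\C^d)^{\otimes n}\otimes\cK .
\]
Prefixing the letter $i$ defines a Cuntz family on $\widehat\cK$, called the \emph{dilation} of $B$. It is characterized by two properties: $S_i^*|_\cK=K^{i*}$, and the subspaces $S_w\cK$ are total. Since $\Phi(\rho)=\rho$, the state $\tr(\rho\,\pi_S(\cdot))$ extends uniquely to a translation invariant state $q(B)$ of $\fA$. Explicitly,
\begin{equation}\label{eq:state}
q(B)(\kb uw)=\tr(\rho K^uK^{w*}).
\end{equation}

Versions of the next lemma in terms of $K$ appear in \cite{BJKW,Mat01,CJ}. We need the criterion in terms of $B$, so we give a proof.

\begin{lemma}\label{lem:mixing}
For a balanced tensor $B$, the following are equivalent:
\begin{enumerate}[{\rm(i)}]
\item $B$ is primitive;
\item $\|\Phi^n(\sigma)-\tr(\sigma)\rho\|_1\to0$ for every trace class operator $\sigma$ on $\cK$;
\item the representation $\pi_S$ of the dilation is irreducible.
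\end{enumerate}
When they hold, $q(B)\in\St(d)$ and its Schmidt spectrum is the list of eigenvalues of $\rho$.
\end{lemma}

\begin{proof}
(i)$\Rightarrow$(ii). The order interval $[0,\rho]$ is compact in trace norm, is preserved by the contraction $\Phi$, and spans a dense subspace. So all orbits of $\Phi$ are relatively compact. By the Jacobs--de Leeuw--Glicksberg theorem \cite[Ch.~16]{EFHN}, the trace class is then the direct sum of two subspaces: the closed span of the eigenvectors with unimodular eigenvalue, and the space where $\Phi^n\sigma\to0$.

Suppose $\Phi\sigma=\zeta\sigma\neq0$ with $|\zeta|=1$, and choose a bounded $y_0$ with $\tr(\sigma y_0)\neq0$. A weak* limit point $y$ of the Ces\`aro means of $\bar\zeta^n\bbE^n(y_0)$ satisfies $\bbE(y)=\zeta y$ and $\tr(\sigma y)\neq0$. It suffices to show that every such $y$ is scalar. For then $\zeta=1$ and $\tr\sigma\neq0$, and the same reasoning applied to $\sigma-\tr(\sigma)\rho$ gives $\sigma\in\C\rho$.

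If $\bbE(y)=\zeta y$, then
\[
\sum_i(yK^{i*}-\zeta K^{i*}y)^*(yK^{i*}-\zeta K^{i*}y)=\bbE(y^*y)-y^*y .
\]
The right side has expectation zero in the faithful state $\rho$. Applying this to $y$ and to $y^*$ gives
\begin{equation}\label{eq:eigen}
yK^{i*}=\zeta K^{i*}y,\qquad K^iy=\zeta yK^i .
\end{equation}
In particular, the fixed points of $\bbE$ form the von Neumann algebra $\fF=\{K^i,K^{i*}\}'$ on $\cK$.

We claim that $\fF=\C$. By (i), an element of $\fF$ commuting with $\rho$ is scalar. The Ces\`aro means of $\Phi$ converge, and the adjoint of their limit is a normal conditional expectation onto $\fF$ that preserves $\rho$. Takesaki's theorem \cite{Tak} says that a subalgebra with such an expectation is invariant under the modular group. Thus $\rho^{it}\fF\rho^{-it}=\fF$. For $y\in\fF$ and $\lambda>0$, the weak limit
\[
y_\lambda=\lim_{T\to\infty}\frac1{2T}\int_{-T}^T\lambda^{-it}\rho^{it}y\rho^{-it}\,dt
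\]
exists, as one sees in an eigenbasis of $\rho$. It lies in $\fF$ and satisfies $\rho y_\lambda=\lambda y_\lambda\rho$, and the $y_\lambda$ determine $y$. Both $y_\lambda^*y_\lambda$ and $y_\lambda y_\lambda^*$ commute with $\rho$, so they are scalar. A nonzero $y_\lambda$ is therefore a multiple of a unitary, and taking traces gives $\lambda=1$. Hence $y=y_1$ commutes with $\rho$ and is scalar. This proves the claim.

By the duality argument above, $\rho$ is now the only $\Phi$-invariant density operator. For general $\zeta$, \eqref{eq:eigen} shows that $y^*y,yy^*\in\fF$, so we may assume that $y$ is unitary. It also shows that $y\rho y^*$ is $\Phi$-invariant, so $y$ commutes with $\rho$. Then $y^*B^iy=\zeta B^i$, and $y$ is scalar by (i).

(ii)$\Rightarrow$(iii). Let $x$ commute with $\pi_S(\fA_R)$. For words of length $n$ we have $S_u^*xS_w=\delta_{uw}x_n$, where $\|x_n\|\leq\|x\|$ and $x_n=\sum_{|w|=k}S_wx_{n+k}S_w^*$. Hence $\tr(\sigma x_n)=\tr(\Phi^k(\sigma)x_{n+k})$ for trace class $\sigma$ on $\cK$. It follows that $c=\tr(\rho x_n)$ is independent of $n$, and by (ii) that the compression of $x_n$ to $\cK$ is $c$. So $x$ compresses to $c$ on each of the spaces $\sum_{|w|=n}S_w\cK$. These increase to a dense subspace, so $x=c$.

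(iii)$\Rightarrow$(i). If $UB^iU^*=\zeta B^i$, then $U$ commutes with $\rho$ and $UK^iU^*=\zeta K^i$. The formula $S_wk\mapsto\zeta^{|w|}S_wUk$ extends $U$ to a unitary commuting with $\pi_S(\fA_R)$. So $U$ is scalar.

It remains to show that $q(B)$ is pure. Let $\omega'\leq Cq(B)$ be a state. Its restriction to $\fA_{[1-n,\infty)}$, translated to $\fA_R$, is given by a density operator $\sigma_n\leq C\rho$, and $\sigma_n=\Phi^k(\sigma_{n+k})$. The convergence in (ii) is uniform on the compact set $[0,C\rho]$. Hence $\sigma_n=\rho$ for all $n$, and $\omega'=q(B)$.
\end{proof}

\begin{lemma}\label{lem:qcont}
For every word $w$, the Hilbert--Schmidt operator $K^{w*}\rho^{1/2}$ depends continuously on $B$. In particular, $q\colon\cZ(d)\to\St(d)$ is continuous.
\end{lemma}

\begin{proof}
If $B_n\to B$, then $\rho_n^{1/2}\to\rho^{1/2}$ and
\[
K_n^{i*}\rho^{1/2}=B_n^{i*}+K_n^{i*}(\rho^{1/2}-\rho_n^{1/2})\longrightarrow K^{i*}\rho^{1/2}.
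\]
So $K_n^{i*}\to K^{i*}$ strongly on $\cK$. Since $K^{i*}$ preserves $\cK$, the same holds for all words. Now use (H3), \eqref{eq:state} and Lemma~\ref{lem:mixing}.
\end{proof}

\subsection{Normal Matrix Product States}\label{sec:mps}

A tuple of $\chi\times\chi$ matrices is \emph{normal} if its words of some fixed length span $M_\chi(\C)$. Equivalently, its transfer operator has a simple dominant eigenvalue with positive definite left and right eigenvectors \cite{SPWC}. A tuple with no nontrivial invariant subspace fails to be normal exactly when it is similar to $\zeta$ times itself for some phase $\zeta\neq1$ \cite{EH}. By the Kempf--Ness theorem \cite{KN}, a tuple with no nontrivial invariant subspace is similar to a multiple of a balanced one, and similar balanced tuples are unitarily conjugate. The balanced representative is the \emph{minimal canonical form} of \cite{AMN}.

Every invariant subspace of a balanced tensor is reducing: multiply $\sum_i[B^i,B^{i*}]=0$ by the projection onto it and take the trace. So a balanced tensor of finite rank is primitive exactly when it is normal on its support.

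\begin{definition}
Two tensors are \emph{gauge equivalent} if they are related by $B\mapsto\lambda UBU^*$, where $\lambda\in\U(1)$ and $U$ is a unitary between their supports. Let $\cN(d,D)$ be the quotient of $\cZ(d,D)$ by gauge equivalence, and put $\cN(d)=\colim_D\cN(d,D)$. Let $\nu\colon\cN(d)\to\St(d)$ send the class of $B$ to the MPS generated by the tensor $B$.
\end{definition}

By the facts above and the fundamental theorem of MPS \cite{FNW}, $\nu$ is a bijection onto the normal MPS. The transfer operator depends continuously on $B$, so the ratio of the moduli of its two leading eigenvalues stays away from $1$ on compact sets. Note that $\nu$ is not the map induced by $q$, since $q(B)$ is generated by $\rho^{-1/2}B$. The two are related as follows.

\begin{lemma}\label{lem:kappa}
There are continuous maps $\kappa\colon\cZ(d,D)\to\cZ(d,D)$, compatible in $D$ and equal to the identity on $\cZ(d,1)$, such that $\nu([B])=q(\kappa(B))$. In particular, $\nu$ is continuous.
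\end{lemma}

\begin{proof}
Let $\sum_iB^irB^{i*}=\lambda r$ and $\sum_iB^{i*}lB^i=\lambda l$ be the dominant eigenvalue equations, with $r,l\geq0$ and $\|r\|_2=\tr(lr)=1$. Since $\lambda$ is simple, $\lambda$, $r$ and $l$ are continuous in $B$. On $\cK$, the right-normalized form of $B$ is $A=\lambda^{-1/2}r^{-1/2}Br^{1/2}$, with invariant density operator $T=r^{1/2}lr^{1/2}$. Let $l^{1/2}r^{1/2}=uT^{1/2}$ be the polar decomposition, and put
\[
\kappa(B)=T^{1/2}A=\lambda^{-1/2}u^*l^{1/2}Br^{1/2}.
\]
This tensor is balanced, and it is primitive by Lemma~\ref{lem:mixing}(ii). If $B_n\to B$, then $u_n^*l_n^{1/2}r_n^{1/2}=T_n^{1/2}\to T^{1/2}$. So $u_n^*\to u^*$ on $\cK$, and $\kappa(B_n)\to\kappa(B)$.
\end{proof}

\section{Contractibility of \texorpdfstring{$\cZ(d)$}{Z(d)}}\label{sec:contract}

\begin{theorem}\label{thm:contract}
Let $d\geq2$. The inclusion of any compact subset $C\subset\cZ(d)$ is null-homotopic. If $C\subset\cZ(d,D)$, the homotopy can be taken in $\cZ(d,D')$ for some $D'$. Hence $\cZ(d)$ and $\colim_D\cZ(d,D)$ are weakly contractible.
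\end{theorem}

\begin{proof}
Write $B^j=X^j+iY^j$ with $X^j,Y^j$ self-adjoint. Apart from normalization, $B$ is balanced if and only if
\begin{equation}\label{eq:bilinear}
\sum_j[X^j,Y^j]=0 .
\end{equation}

\emph{Step 1: the reference tensor.} Let $h_1,h_2,\dots$ be an orthonormal basis of $\cH$, and put $h_0=0$. By compactness there is an $N$ such that, for each $B\in C$, one of the vectors $\rho h_1,\dots,\rho h_N$ is nonzero. Let $a_m$ be the supremum over $C$ of the $m$th singular value of $Y^1$. We choose an initial segment $I$ of $\N$ and a strictly decreasing, square-summable sequence $(y_k)_{k\in I}$ of positive numbers such that
\begin{equation}\label{eq:slow}
\inf\Bigl\{\frac{a_m}{y_{(N+1)m}}:(N+1)m\in I\Bigr\}=0 .
\end{equation}
If $C\subset\cZ(d,D)$, then $a_{D+1}=0$. In that case any such sequence indexed by $I=\{1,\dots,(N+1)(D+1)\}$ will do.

In general, compactness in the Hilbert--Schmidt norm gives $\sqrt m\,a_m\to0$. Choose integers $m_n$ with $\sqrt{m_n}\,a_{m_n}\leq4^{-n}$, take $I=\N$, and put
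\[
y_k=2^{-k}+\sum_{n\,:\,k\leq(N+1)m_n}2^{-n}m_n^{-1/2}.
\]
The $n$th summand has $\ell^2$ norm $2^{-n}\sqrt{N+1}$, so $y\in\ell^2$. Also $a_{m_n}/y_{(N+1)m_n}\leq2^{-n}$, which gives \eqref{eq:slow}.

Let $\cH'$ have orthonormal basis $(g_k)_{k\in I}$. Define $\Lambda g_k=y_kg_k$, and fix a unit vector $\eta\in\cH'$ with no zero coordinate. The reference tensor is $(i\Lambda,\kb\eta\eta,0,\dots,0)$.

\emph{Step 2: the coupling.} For $B\in C$, $s\in[0,1]$ and $k\in I$, put
\[
R_k=sy_k-(1-s)Y^1,\qquad\delta_k=\operatorname{dist}(0,\spec R_k),\qquad v_k=\rho\,h_{k\bmod(N+1)} .
\]
Since $Y^1$ is compact, $\delta_k\leq sy_k$. Let $G_k=\delta_k^2R_k^{-1}$ if $\delta_k>0$, and $G_k=0$ otherwise. Then $\|G_k\|=\delta_k$, so $G_k$ is norm continuous in $(B,s)$. Define $Z^1,Z^2\colon\cH'\to\cH$ by
\[
Z^1g_k=(1-s)^2G_kY^2v_k,\qquad Z^2g_k=(1-s)\delta_k^2v_k .
\]
These columns have norms at most $y_k$ and $y_k^2$. So $Z^1$ and $Z^2$ are Hilbert--Schmidt and depend continuously on $(B,s)$. They take values in $\cK$ and vanish at $s=0$ and $s=1$. The identity $R_kZ^1g_k=(1-s)Y^2Z^2g_k$ says that
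\begin{equation}\label{eq:sylvester}
sZ^1\Lambda-(1-s)Y^1Z^1-(1-s)Y^2Z^2=0 .
\end{equation}
On $\cH\oplus\cH'$ define
\begin{align*}
\hat X^1&=\begin{pmatrix}(1-s)X^1&Z^1\\Z^{1*}&0\end{pmatrix},&
\hat Y^1&=\begin{pmatrix}(1-s)Y^1&0\\0&s\Lambda\end{pmatrix},\\
\hat X^2&=\begin{pmatrix}(1-s)X^2&Z^2\\Z^{2*}&s\kb\eta\eta\end{pmatrix},&
\hat Y^2&=\begin{pmatrix}(1-s)Y^2&0\\0&0\end{pmatrix}.
\end{align*}
For $j>2$ put $\hat X^j=(1-s)X^j\oplus0$ and $\hat Y^j=(1-s)Y^j\oplus0$. The upper left block of $\sum_j[\hat X^j,\hat Y^j]$ vanishes by \eqref{eq:bilinear}, and the lower right block is zero term by term. The off-diagonal blocks vanish by \eqref{eq:sylvester}. So $\hat B^j=\hat X^j+i\hat Y^j$ is balanced after division by its norm, which is never zero. It equals $B\oplus0$ at $s=0$ and the reference tensor at $s=1$.

The reference tensor is primitive. It acts irreducibly on $\cH'$, and the spectrum of $\kb\eta\eta$ rules out $\zeta\neq1$. It remains to prove primitivity for $0<s<1$.

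\emph{Step 3: irreducibility.} Call $k$ \emph{good} if $\delta_k>0$. Every residue class modulo $N+1$ contains a good index. Otherwise, for each $m$ as in \eqref{eq:slow}, the operator $(1-s)Y^1$ would have $m$ distinct eigenvalues that are at least $sy_{(N+1)m}$. This would give $(1-s)a_m\geq sy_{(N+1)m}$, contrary to \eqref{eq:slow}.

All our operators vanish on $\cK^\perp\subset\cH$. Let $\cL$ be a closed subspace of $\cK\oplus\cH'$ invariant under all $\hat X^j$ and $\hat Y^j$. Choose a good $k\equiv0$. The vector $g_k$ spans an eigenspace of $\hat Y^1$, so it lies in $\cL$ or in its orthogonal complement. We may assume that $g_k\in\cL$. Since $v_k=0$, the vector $\hat X^2g_k$ is a nonzero multiple of $\eta$, so $\eta\in\cL$. Applying the spectral projections of $\hat Y^1$ to $\eta$ gives $\cH'\subset\cL$.

Now choose a good $k$ with $v_k\neq0$. Then $Z^2g_k$ is a nonzero vector in $\cL\cap\cK$. This subspace is invariant under all $X^j$ and $Y^j$, so it equals $\cK$ by primitivity of $B$. Thus $\hat B$ has support $\cK\oplus\cH'$, and only scalars commute with all $\hat B^j$ and $\hat B^{j*}$.

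\emph{Step 4: aperiodicity.} Suppose $U\hat B^jU^*=\zeta\hat B^j$ with $\zeta\neq1$. Some power $\mu$ of $\zeta$ has negative real part. Then $\hat Y^1$ is unitarily equivalent to
\[
\operatorname{Im}(\mu\hat B^1)=(\operatorname{Re}\mu)\hat Y^1+(\operatorname{Im}\mu)\hat X^1,
\]
whose compression to $\cH'$ is $(\operatorname{Re}\mu)s\Lambda$. By the min-max principle, $\hat Y^1$ has at least $m$ eigenvalues that are at most $-|\operatorname{Re}\mu|\,sy_m$, for every $m\in I$. All negative eigenvalues of $\hat Y^1$ come from $(1-s)Y^1$. Hence $(1-s)a_m\geq|\operatorname{Re}\mu|\,sy_m$ for all $m \in I$, again contrary to \eqref{eq:slow}. So $\hat B$ is primitive.

Finally, identify $\cH\oplus\cH'$ with $\cH$. The inclusion of the first summand becomes an isometry of $\cH$, which is joined to the identity by (H1). Conjugating along this path and then using $\hat B$ contracts $C$. If $C\subset\cZ(d,D)$, the homotopy lies in $\cZ(d,D')$ for
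\begin{equation}\label{eq:bond}
D'=D+(N+1)(D+1).
\end{equation}
This proves the theorem.
\end{proof}

\section{Three Serre Fibrations}\label{sec:serre}

Let $\pi\in\Irr_R$ and let $\rho$ be a density operator. Call a self-adjoint $a\in\fA_R$ an \emph{anchor} for $(\pi,\rho)$ if the largest eigenvalue of $\rho^{1/2}\pi(a)\rho^{1/2}$ is positive and simple. Anchors exist. Indeed, by Kaplansky's theorem a bounded sequence of self-adjoint operators $\pi(a_n)$ converges strongly to the projection onto a top eigenvector of $\rho$. The operators $\rho^{1/2}\pi(a_n)\rho^{1/2}$ then converge in norm to a positive operator of rank one.

\begin{proposition}\label{prop:local}
Let $X$ be a finite-dimensional metrizable space and $x\mapsto\omega_x$ a continuous map $X\to\cS(d)$. Every point of $X$ has a neighborhood on which $\omega_x$ has a continuous realization.
\end{proposition}

\begin{proof}
Choose an anchor $a$ at the given point, using the reduced density operator $\rho$ on the right half chain. In a Schmidt basis, $\rho^{1/2}\pi^R(a)\rho^{1/2}$ is the matrix with entries $\sqrt{p_jp_k}\,\ip{f_j}{\pi^R(a)f_k}$. Suppose $\omega_n\to\omega$ in $\cS(d)$. By Lemma~\ref{lem:limit}, along a subsequence these matrices converge in norm on $\ell^2$ to the matrix of $\omega$ in some Schmidt basis. Hence the set $O$ of states for which $a$ is an anchor is open.

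For $\omega\in O$, let $f=\sum_kv_kf_k$ be a unit eigenvector for the top eigenvalue. It lies in the support of $\rho$. Let $e$ be the normalization of the nonzero vector $\sum_k\sqrt{p_k}\,\bar v_ke_k$. For $c\in\fA_L$ and $b\in\fA_R$, the numbers
\begin{equation}\label{eq:three}
\ip e{\pi^L(c)e},\qquad\ip f{\pi^R(b)f},\qquad\ip{\pi^L(c)e\otimes\pi^R(b)f}\Omega
\end{equation}
depend only on $\omega$, and not on the realization or the phase of $f$. They are continuous on $O$. For along the subsequence above, the eigenvectors $(v_k)$ converge in $\ell^2$ after a choice of phases. Their limit is supported where $p_k>0$, and there Lemma~\ref{lem:limit} gives convergence of all matrix coefficients.

Apply (H2) over the preimage of $O$ to the sections $\pi^L_x(c)e_x$, and to the sections $\pi^R_x(b)f_x$, with $c$ and $b$ in countable dense sets. This makes $\pi^L_x$ and $\pi^R_x$ continuous. The third function in \eqref{eq:three} shows that $\Omega_x$ is weakly continuous, hence continuous.
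\end{proof}

\begin{lemma}\label{lem:anchor}
Let $(\pi_x,\rho_x)$ be a continuous family with $\pi_x\in\Irr_R$. Suppose $u_x$ are isometries such that $\pi'_x=u_x\pi_xu_x^*$ and $\rho_x'=u_x\rho_xu_x^*$ are continuous. Then locally $u_x$ can be made continuous by a choice of phases.
\end{lemma}

\begin{proof}
Choose an anchor $a$ at a given point. Near that point, the norm continuous families $\rho_x^{1/2}\pi_x(a)\rho_x^{1/2}$ and $\rho_x'^{1/2}\pi'_x(a)\rho_x'^{1/2}$ have continuous unit top eigenvectors $f_x$ and $f_x'$. Choose the phases so that $u_xf_x=f_x'$. Then $u_x\pi_x(b)f_x=\pi_x'(b)f_x'$ for all $b\in\fA_R$, and these vectors are dense, so $u_x$ is continuous.
\end{proof}

\begin{definition}
Let $\cR$ be the space of all realizations, that is, the product of $\Irr_L$, $\Irr_R$ and the unit sphere of $\cH\otimes\cH$. Let $\cP$ be the space of triples $(\omega,\pi,\rho)$ with $\omega\in\cS(d)$, $\pi\in\Irr_R$ and $\omega|_{\fA_R}=\tr(\rho\,\pi(\cdot))$. Let $\cT$ be the space of pairs $(S,\rho)$, where $S$ is a Cuntz family on $\cH$ with $\pi_S$ irreducible and $\rho$ is a density operator with $\sum_iS_i^*\rho S_i=\rho$.
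\end{definition}

On $\cT$ the adjoints $S_i^*$ are also continuous, since $S$ is a unitary from $\C^d\otimes\cH$ to $\cH$. For $(S,\rho)\in\cT$, the tensor $\beta(S,\rho)=(\rho^{1/2}S_i)_i$ is balanced. The $S_i^*$ preserve its support $\cK$, and the subspaces $S_w\cK$ are total by irreducibility. So $S$ is the dilation of this tensor. By Lemma~\ref{lem:mixing} we obtain a continuous map $\beta\colon\cT\to\cZ(d)$.

Let $\Gamma\subset\U(\cH\otimes\cH)$ be the group of unitaries $u\otimes v$. The map $\U(\cH)\times\U(\cH)\to\Gamma$ is a principal $\U(1)$-bundle; a local section is obtained by requiring one nonzero matrix element of $u$ to be positive. Comparing it with the bundle $\U(\cH)\to\PU(\cH)$ shows that the map $\Gamma\to\PU(\cH)$, $u\otimes v\mapsto[v]$, is a weak equivalence.

\begin{proposition}\label{prop:serre}
The maps $\cR\to\cS(d)$, $\cP\to\cS(d)$ and $q\beta\colon\cT\to\St(d)$ are surjective Serre fibrations. Their fibers are $\Gamma$, $\PU(\cH)$ and $\U(1)\times\PU(\cH)$, respectively. Each has local lifts along any continuous map from a finite-dimensional metrizable space.
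\end{proposition}

\begin{proof}
The unitary groups act by transport of structure, and $\U(1)$ multiplies $S$ by a scalar. We show that the pullback of each map to a finite-dimensional metrizable space is a principal bundle. Applied to cubes, this gives the homotopy lifting property. We must check that local lifts exist, and that two lifts differ by a unique continuous group-valued function.

For $\cR$ and $\cP$, local lifts come from Proposition~\ref{prop:local}. Two continuous realizations differ by the unitary $g_x\in\Gamma$ that sends $\pi_x(b)\Omega_x$ to $\pi_x'(b)\Omega_x'$ for $b\in\fA$, where $\pi=\pi^L\otimes\pi^R$. This formula shows that $g_x$ is continuous. For $\cP$ the corresponding statement is Schur's lemma together with Lemma~\ref{lem:anchor}.

For $\cT$, start with a local lift $(\omega_x,\pi_x,\rho_x)$ to $\cP$. Write $\fA_R=M_d(\C)\otimes\fA_R$ using translation, and put
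\[
E_{ij}=\pi_x(\kb ij\otimes1),\qquad\pi'_x(b)=\pi_x(\kb11\otimes b),\qquad\rho'_x=\sum_iE_{1i}\rho_xE_{i1}.
\]
The representation $\pi_x'$ is irreducible on $E_{11}\cH$. By translation invariance, $(\pi_x',\rho_x')$ and $(\pi_x,\rho_x)$ represent the same state. So an isometry $S_1$ carries the second pair to the first, and by Lemma~\ref{lem:anchor} it can locally be chosen continuously. Put $S_i=E_{i1}S_1$. Then $\pi_S=\pi_x$ and $\sum_iS_i^*\rho_xS_i=S_1^*\rho_x'S_1=\rho_x$, so we have a local lift.

Given two lifts to $\cT$, the result for $\cP$ lets us assume locally that $\pi_S=\pi_{S'}$. Then $S_1^*S_1'$ commutes with $\pi_S$. It is therefore a continuous scalar $\lambda$, and $S_i'=\lambda S_i$ for all $i$.
\end{proof}

\section{The Quasifibration \texorpdfstring{$\cZ(d)\to\St(d)$}{Z(d) to S(d)}}\label{sec:quasi}

For a subspace $\cY\subset\St(d)$, let $\cT_\cY$ and $\cZ_\cY$ denote its preimages in $\cT$ and $\cZ(d)$.

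\begin{proposition}\label{prop:beta}
For every $\cY$, the map $\beta\colon\cT_\cY\to\cZ_\cY$ is a weak homotopy equivalence.
\end{proposition}

\begin{proof}
Let $B\colon\bbD^n\to\cZ_\cY$ be continuous, with a given lift to $\cT_\cY$ over $\bbS^{n-1}$. It suffices to extend the lift to a map $\bbD^n\to\cT_\cY$ whose image under $\beta$ is homotopic to $B$ relative to $\bbS^{n-1}$.

Consider the dilations $\widehat\cK_x$ with the sections $S_w\rho_x^{1/2}h$, where $h$ ranges over a countable dense subset of $\cH$. Two such sections are orthogonal unless one word is a prefix of the other. In the remaining case,
\[
\ip{S_w\rho^{1/2}h}{S_{wu}\rho^{1/2}h'}=\ip{K^{u*}\rho^{1/2}h}{\rho^{1/2}h'},
\]
which is continuous by Lemma~\ref{lem:qcont}. Over $\bbS^{n-1}$, the given lift identifies $\widehat\cK_x$ with $\cH$. By (H2) this identification extends over $\bbD^n$.

We obtain continuous Cuntz families $S_x$ on $\cH$ and isometries $J_x\colon\cK_x\to\cH$. The operators $J_x\rho_x^{1/2}$ are strongly continuous and have Hilbert--Schmidt norm one, so they are Hilbert--Schmidt continuous. Hence $(S_x,J_x\rho_xJ_x^*)$ is a continuous extension of the lift. Its image under $\beta$ is $J_xB_xJ_x^*$. On the boundary, $J_x$ equals the inclusion $I_x\colon\cK_x\to\cH$.

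Join $I_x$ to $J_x$ as follows, in the notation of (H1). First move $I_x$ to $W_1I_x$. Then follow $\cos\theta\,W_1I_x+\sin\theta\,W'J_x$ to $W'J_x$. Finally move $W'$ to $1$ through isometries. The resulting isometries $J_{x,t}$ have $J_{x,t}\rho_x^{1/2}$ continuous. As in Lemma~\ref{lem:qcont}, they converge strongly on the support of the limit along any convergent sequence of parameters. So $J_{x,t}B_xJ_{x,t}^*$ is a continuous homotopy. It does not change the states, and therefore stays in $\cZ_\cY$.

On the boundary, $J_{x,t}=L_tI_x$ for a single loop $L_t$ of isometries of $\cH$. This loop is null-homotopic by (H1). By the homotopy extension property, the homotopy can be made stationary on $\bbS^{n-1}$.
\end{proof}

\begin{theorem}\label{thm:quasi}
For every $\cY\subset\St(d)$, the map $q\colon\cZ_\cY\to\cY$ is a surjective quasifibration.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:beta} to $\cY$ and to a point $\omega\in\cY$. It shows that $\beta$ identifies the relative homotopy groups of $(\cT_\cY,\cT_{\{\omega\}})$ with those of $(\cZ_\cY,\cZ_{\{\omega\}})$. The former map isomorphically to those of $(\cY,\omega)$, by Proposition~\ref{prop:serre}.
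\end{proof}

\begin{corollary}\label{cor:N}
The map $\colim_D\cZ(d,D)\to\cN(d)$ is a quasifibration.
\end{corollary}

\begin{proof}
Let $\cY_D\subset\St(d)$ be the closed subspace of states of Schmidt rank at most $D$. Its preimage is $\cZ(d,D)$. If two tensors have the same image under $q$, then by Proposition~\ref{prop:serre} their dilations agree up to a phase and a unitary. So the fibers of $q$ are the gauge equivalence classes. Convergent sequences in $\cY_D$ lift, by Proposition~\ref{prop:serre} applied to $\N\cup\{\infty\}$. Hence $q$ induces a homeomorphism $\cN(d,D)\cong\cY_D$. Now apply Theorem~\ref{thm:quasi} and pass to the colimit, in which every compact set lies in a finite stage.
\end{proof}

\section{Weak Homotopy Type}\label{sec:type}

We need one more contractibility result. Its proof first contracts a family of pure states by fixing one site at a time. That step is a special case of \cite{SP}, and the idea already appears in \cite{BHM}.

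\begin{lemma}\label{lem:irr}
The spaces $\Irr_L$ and $\Irr_R$, and hence $\cR$, are weakly contractible.
\end{lemma}

\begin{proof}
By symmetry we treat $\Irr_R$. Let $\pi_x$ be a continuous family over $\bbS^n$. Let $\cH^k_x$ be the range of $\pi_x(\kb{1\cdots1}{1\cdots1})$, where the word has length $k\geq0$. By (H2) these spaces form a trivial bundle with infinite-dimensional fiber. So it has a continuous unit section $\xi^k$, and by (H1) the sections $\xi^k$ and $\xi^{k+1}$ are homotopic through unit sections of $\cH^k$.

Run the $k$th homotopy during the time interval $[1-2^{-k},1-2^{-k-1}]$. The resulting vector states are pure. From time $1-2^{-k}$ on, they agree on the first $k$ sites with the product state $|11\cdots\rangle$. They therefore define a weak* continuous family of pure states on the cone $\bbD^{n+1}$. Over the boundary, the GNS representations of this family are identified with $\pi_x$ by means of $\xi^0$. By (H2) this identification extends over the disc, which extends the family $\pi_x$.
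\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) The Serre fibration $\cR\to\cS(d)$ has weakly contractible total space. Its fiber $\Gamma$ is a $K(\Z,2)$. The long exact sequence shows that $\cS(d)$ is a $K(\Z,3)$.

(2) By Theorem~\ref{thm:contract} and Proposition~\ref{prop:beta}, the space $\cT$ is weakly contractible. Hence $\St(d)$ is path connected and
\[
\pi_n\St(d)\cong\pi_{n-1}\bigl(\U(1)\times\PU(\cH)\bigr)\qquad(n\geq1).
\]
This group is $\Z$ for $n=2,3$ and zero otherwise.

Forgetting the left half of a realization gives a map $\cR\to\cP$ over $\cS(d)$. On fibers it is the weak equivalence $\Gamma\to\PU(\cH)$, so $\cP$ is weakly contractible. The map $\cT\to\cP$ that sends $(S,\rho)$ to $(q\beta(S,\rho),\pi_S,\rho)$ covers the inclusion $\St(d)\subset\cS(d)$. On fibers it is the projection $\U(1)\times\PU(\cH)\to\PU(\cH)$. Therefore the inclusion induces an isomorphism on $\pi_3$.

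Take a CW approximation $W\to\St(d)$, and let $W\to K(\Z,2)$ be its second Postnikov section. Together with the inclusion, this gives a map $W\to K(\Z,2)\times\cS(d)$ that is an isomorphism on all homotopy groups.

(3) Take the product state $|\cdots11\cdots\rangle$ as base point. The fiber of $q$ over it is
\[
\cF=\{(\lambda\kb\xi\xi,0,\dots,0):|\lambda|=\|\xi\|=1\}\cong\U(1)\times\mathbb P(\cH).
\]
Each of the three maps is covered by a map of surjective quasifibrations with weakly contractible total spaces. By the long exact sequence, it suffices to check that this map is a weak equivalence on the fiber over the base point.

The map $\nu$ is covered by $\kappa\colon\colim_D\cZ(d,D)\to\cZ(d)$, which is the identity on $\cF$. Here we use Lemma~\ref{lem:kappa}, Theorem~\ref{thm:contract} and Corollary~\ref{cor:N}.

The closed embedding $\St(d)\to\St(d+1)$ induced by $\C^d\subset\C^{d+1}$ is covered by appending a zero operator to a tensor. This is also the identity on $\cF$. Passing to the colimit over $d$ again gives a quasifibration with weakly contractible total space.

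For the last map we use the following results of \cite[\S\S2--5]{BHP}. There is a quasifibration $\cE\to\cB$ with $\cE$ contractible. Its points are tensors
\[
A=X\begin{pmatrix}K&0\\M&0\end{pmatrix}X^*,
\]
with $X$ unitary and $K$ injective and right-normalized. If $T$ is the invariant density matrix of $K$, then $\tilde T=X(T\oplus0)X^*$ is a continuous function of $A$. On the fiber over the base point, $K=(\lambda,0,\dots,0)$, and the map to $\U(1)\times\C\mathbb P^\infty$ recording $\lambda$ and the first column of $X$ is a homotopy equivalence.

Take $\cH=\ell^2$, and send $A$ to the entrywise complex conjugate of $\tilde T^{1/2}A$. The conjugation matches \eqref{eq:state} with the convention of \cite{BHP}. This tensor is balanced, and it is primitive by Lemma~\ref{lem:mixing}(ii). We obtain a continuous map $\cE\to\colim_d\cZ(d)$ covering the natural map on states, which is therefore continuous. On the fiber it is the homotopy equivalence above, followed by conjugation and the inclusion $\C\mathbb P^\infty\to\mathbb P(\ell^2)$. This is a weak equivalence.
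\end{proof}

\section{The Fundamental Examples}\label{sec:examples}

\subsection{The Generator of \texorpdfstring{$\pi_2$}{pi2}}

The product states $\bigotimes_\Z|\xi\rangle$, with $[\xi]\in\C\mathbb P^1$, form a family that generates $\pi_2\cB$ \cite[\S7]{BHP}. By Theorem~\ref{thm:main}(3) it also generates $\pi_2\St(2)$. So its Chern number per unit cell cannot be removed by any translation invariant deformation through split states. By Theorem~\ref{thm:main}(1), the same family is null-homotopic in $\cS(2)$.

\subsection{The Generator of \texorpdfstring{$\pi_3$}{pi3}}

The Chern number pump of \cite[\S7]{BHP} generates $\pi_3\cB$ and uses two qubits per site. One qubit per site is enough. Consider the two-sphere
\[
C=\{(\kb\xi\xi,0):\xi\in\operatorname{span}(h_1,h_2),\ \|\xi\|=1\}\subset\cZ(2,1).
\]
It lies in the fiber $\cF$ and generates $\pi_2\cF$. Apply the contraction of Section~\ref{sec:contract} with $D=1$ and $N=2$. By \eqref{eq:bond} it gives a map $\bbD^3\to\cZ(2,7)$ with boundary $C$, and hence a map $\bbS^3\to\cN(2,7)$. The connecting homomorphism sends the class of this map to the class of $C$, so it generates $\pi_3\cN(2)$.

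Thus a translation invariant family of normal qubit MPS, of bond dimension at most $7$, has higher Berry number $\pm1$. Up to orientation, it is homotopic in $\St(4)$ to the Chern number pump. We do not claim that $7$ is minimal.

\begin{thebibliography}{GSSV}

\bibitem[AMN]{AMN} A.~Acuaviva, V.~Makam, H.~Nieuwboer, D.~P\'erez-Garc\'ia, F.~Sittner, M.~Walter and F.~Witteveen, \emph{The minimal canonical form of a tensor network}, arXiv:2209.14358.

\bibitem[BO]{BO} S.~Bachmann and Y.~Ogata, \emph{$C^1$-classification of gapped parent Hamiltonians of quantum spin chains}, Comm. Math. Phys. \textbf{338} (2015).

\bibitem[BHM]{BHM} A.~Beaudry, M.~Hermele, J.~Moreno, M.~J.~Pflaum, M.~Qi and D.~D.~Spiegel, \emph{Homotopical foundations of parametrized quantum spin systems}, arXiv:2303.07431.

\bibitem[BHP]{BHP} A.~Beaudry, M.~Hermele, M.~J.~Pflaum, M.~Qi, D.~D.~Spiegel and D.~T.~Stephen, \emph{A classifying space for phases of matrix product states}, arXiv:2501.14241.

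\bibitem[BJKW]{BJKW} O.~Bratteli, P.~E.~T.~Jorgensen, A.~Kishimoto and R.~F.~Werner, \emph{Pure states on $\mathcal O_d$}, J. Operator Theory \textbf{43} (2000).

\bibitem[CJ]{CJ} R.~Carbone and A.~Jen\v cov\'a, \emph{On period, cycles and fixed points of a quantum channel}, Ann. Henri Poincar\'e \textbf{21} (2020).

\bibitem[DD]{DD} J.~Dixmier and A.~Douady, \emph{Champs continus d'espaces hilbertiens et de $C^*$-alg\`ebres}, Bull. Soc. Math. France \textbf{91} (1963).

\bibitem[EFHN]{EFHN} T.~Eisner, B.~Farkas, M.~Haase and R.~Nagel, \emph{Operator Theoretic Aspects of Ergodic Theory}, Springer, 2015.

\bibitem[EH]{EH} D.~E.~Evans and R.~H{\o}egh-Krohn, \emph{Spectral properties of positive maps on $C^*$-algebras}, J. London Math. Soc. \textbf{17} (1978).

\bibitem[FNW]{FNW} M.~Fannes, B.~Nachtergaele and R.~F.~Werner, \emph{Finitely correlated pure states}, J. Funct. Anal. \textbf{120} (1994).

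\bibitem[Gei]{Gei} R.~Geiko, \emph{Parametrized topological phases in 1d and T-duality}, arXiv:2412.20905.

\bibitem[GSSV]{GSSV} L.~Goller, A.~H.~Singh, D.~D.~Spiegel and M.~Venuti, \emph{Parametric and universal Thouless invariants in matrix product states}, arXiv:2611.21744.

\bibitem[Has]{Has} M.~B.~Hastings, \emph{An area law for one-dimensional quantum systems}, J. Stat. Mech. (2007), P08024.

\bibitem[HK]{HK} M.~B.~Hastings and T.~Koma, \emph{Spectral gap and exponential decay of correlations}, Comm. Math. Phys. \textbf{265} (2006).

\bibitem[JST]{JST} C.~Jones, N.~Sopenko and R.~Thorngren, \emph{Quantum cellular automata and invertible phases of matter}, arXiv:2608.26456.

\bibitem[KN]{KN} G.~Kempf and L.~Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math. \textbf{732}, Springer, 1979.

\bibitem[Kit]{Kit} A.~Kitaev, \emph{On the classification of short-range entangled states}, talk at the Simons Center, 2013.

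\bibitem[Kub]{Kub} Y.~Kubota, \emph{Stable homotopy theory of invertible gapped quantum spin systems I: Kitaev's $\Omega$-spectrum}, arXiv:2503.12618.

\bibitem[Mat01]{Mat01} T.~Matsui, \emph{The split property and the symmetry breaking of the quantum spin chain}, Comm. Math. Phys. \textbf{218} (2001).

\bibitem[Mat13]{Mat13} T.~Matsui, \emph{Boundedness of entanglement entropy and split property of quantum spin chains}, Rev. Math. Phys. \textbf{25} (2013).

\bibitem[NS]{NS} B.~Nachtergaele and R.~Sims, \emph{Lieb--Robinson bounds and the exponential clustering theorem}, Comm. Math. Phys. \textbf{265} (2006).

\bibitem[Oga]{Oga} Y.~Ogata, \emph{A classification of pure states on quantum spin chains satisfying the split property with on-site finite group symmetries}, Trans. Amer. Math. Soc. Ser. B \textbf{8} (2021).

\bibitem[SPWC]{SPWC} M.~Sanz, D.~P\'erez-Garc\'ia, M.~M.~Wolf and J.~I.~Cirac, \emph{A quantum version of Wielandt's inequality}, arXiv:0909.5347.

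\bibitem[SP]{SP} D.~D.~Spiegel and M.~J.~Pflaum, \emph{On the weak contractibility of the space of pure states}, arXiv:2402.03605.

\bibitem[SW]{SW} O.~Szehr and M.~M.~Wolf, \emph{Connected components of irreducible maps and 1D quantum phases}, arXiv:1506.07550.

\bibitem[Tak]{Tak} M.~Takesaki, \emph{Conditional expectations in von Neumann algebras}, J. Funct. Anal. \textbf{9} (1972).

\bibitem[Vid]{Vid} G.~Vidal, \emph{Classical simulation of infinite-size quantum lattice systems in one spatial dimension}, Phys. Rev. Lett. \textbf{98} (2007), 070201.

\end{thebibliography}
\end{document}
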